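\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\CO}{\mathcal O}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CS}{\mathcal S}
\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}

\begin{document}

\title[The 1D Keller--Segel model with rough noise]{The one-dimensional stochastic Keller--Segel model with white and rougher noise: global well-posedness in the optimal range}
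\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Keller--Segel system describes cells which follow the gradient of a chemical that they produce. In a random environment the growth rate of the cells and the decay rate of the chemical fluctuate. On an interval with Neumann boundary conditions, this leads to the It\^o system
\begin{align*}
du&=\big(r_u\Delta u-\chi\,\pa_x(u\,\pa_xv)+\gamma u\big)\,dt+u\,dW_1,\\
dv&=(r_v\Delta v-\alpha v+\beta u)\,dt+v\,dW_2,
\end{align*}
where $W_1,W_2$ are independent cylindrical Wiener processes on $H^{\delta_1},H^{\delta_2}$. The existence and uniqueness theorems of Hausenblas, Mukherjee and Tran require $\delta_1>\frac12$ and $\delta_2>\frac32$.

We prove global existence, pathwise uniqueness of controlled solutions, and continuous dependence on the data for all $\delta_1,\delta_2>-\frac14$. This includes space-time white noise in both equations, for which the product $u\,\pa_xv$ is singular. No renormalisation of this product is needed. Existence fails when either exponent equals $-\frac14$.
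\end{abstract}

\maketitle

\noindent\textbf{Keywords and phrases:} Chemotaxis, Keller--Segel model, space-time white noise, singular SPDEs, stochastic sewing.

\noindent\textbf{AMS subject classification (2020):} Primary 60H15, 60H17; Secondary 60L50, 92C17.

\section{Introduction}

Many cells find each other by releasing a chemical and moving up its gradient. The standard description of this behaviour is due to Patlak and to Keller and Segel \cite{KS}. We study it on $\CO=[0,1]$, with Neumann boundary conditions and randomly fluctuating rates:
\begin{equation}\label{sys}
\left\{\begin{aligned}
du&=\big(r_u\Delta u-\chi\,\pa(u\,\pa v)+\gamma u\big)\,dt+u\,dW_1,\\
dv&=(r_v\Delta v-\alpha v+\beta u)\,dt+v\,dW_2 .
\end{aligned}\right.
\end{equation}
Here $\pa=\pa_x$, $u$ is the density of the cells and $v$ the concentration of the chemical. We assume $r_u,r_v>0$, $\chi\in\mathbb R$, $\beta\ge0$ and $\alpha,\gamma\in L^\infty(\CO)$.

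Hausenblas, Mukherjee and Tran \cite{HMT1} constructed martingale solutions when $W_1$ takes values in $L^2$ and $W_2$ in $H^1$. They added pathwise uniqueness in \cite{HMT2}. Recent work on the fully parabolic system treats higher dimensions with function-valued noise. It gives local solutions \cite{CKPPS}, and global ones in the presence of logistic damping \cite{HJR} or of a suitable nonlinear noise \cite{WLH}. Space-time white noise has been considered as an additive term in parabolic--elliptic models, globally for a repulsive equation in one dimension \cite{CHM} and locally in two dimensions \cite{MM}. We know of no result for \eqref{sys} with white noise.

If $W_2$ is white in space, then $u$ and $v$ have H\"older regularity just below $\frac12$. The flux $u\,\pa v$ then has no classical meaning, and the Lyapunov functional of \cite{HMT1}, which contains $|\pa v|_{L^2}^2$, is infinite. We show that \eqref{sys} is nevertheless globally well posed. It remains so for noise which is rougher than white by less than a quarter of a derivative, and this range is optimal. It corresponds to the condition $H>\frac14$ on the spatial Hurst index which is known for a single stochastic heat equation \cite{BJQ,HHLNT}. Thus the chemotactic coupling imposes no further restriction on the noise.

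The proof uses that the mass of $u$ controls $v$, and that the first equation is linear once $v$ is given. We expand the flux to third order and estimate the iterated integrals by martingale methods. They are built from the solution itself, so they are not polynomials in a Gaussian field.

Several ideas come from elsewhere. Rough paths were applied to singular products in one space dimension in \cite{Ha}, and to distributional drifts in \cite{DD}. Operator-valued iterated integrals and convolutional sewing are from \cite{GT}, and our uniqueness class follows Davie \cite{Da}. Lemma~\ref{sew} is a variant of L\^e's stochastic sewing lemma \cite{Le}, close to its mild and shifted forms \cite{LS,Ge,MP}. Combining the mass martingale with doubling times goes back at least to Mueller \cite{Mu}.

\section{The Main Result}

Fix $T>0$ and a probability space $(\Omega,\CF,(\CF_t),\PP)$ satisfying the usual conditions. We write $\EE_t=\EE[\,\cdot\,|\CF_t]$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

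\begin{notation}
Functions on $\CO$ are identified with their even extensions to $\TT=\mathbb R/2\mathbb Z$. This encodes the boundary conditions, and $H^s(\CO)$ is the even subspace of $H^s(\TT)$. We write $|\cdot|$ for the $L^2$ norm, $P_t=e^{r_ut\Delta}$ and $Q_t=e^{r_vt\Delta}$. The space $\CC^\vartheta_t$ consists of the functions on $[0,t]\times\TT$ which are $\vartheta$-H\"older for the distance $|x-x'|+|r-r'|^{1/2}$.

An interval $I=[s,t]$ has midpoint $m$, halves $I^-=[s,m]$ and $I^+=[m,t]$, and scale $\la=\sqrt{t-s}$. The subscripts $I$ and $s,t$ are interchangeable. The partition of $I$ into $2^n$ equal intervals is $\CD_n(I)$. Members of $\CD_n=\CD_n([0,T])$ are called dyadic. Finally,
\[
|f|_\la=|(1-\la^2\Delta)^{5/8}f| .
\]
\end{notation}

\begin{assumption}\label{noise}
The pair $(W_1,W_2)$ is a cylindrical $(\CF_t)$-Wiener process on a product $\CH_1\times\CH_2$ of separable Hilbert spaces. For some $\delta>-\frac14$ we are given bounded operators $\iota_i:\CH_i\to H^\delta(\CO)$, $i=1,2$.
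\end{assumption}

The term $u\,dW_1$ is the It\^o differential with integrand $h\mapsto u\,\iota_1h$, and $v\,dW_2$ is defined likewise.

\begin{remark}
Space-time white noise is the case $\CH_i=L^2(\CO)$, $\iota_i=\mathrm{id}$. In \cite{HMT1,HMT2}, $\iota_1$ is Hilbert--Schmidt into $L^2$ and $\iota_2$ is Hilbert--Schmidt into $H^1$. Those papers start from the Stratonovich form. Its correction terms are absorbed in our $\gamma$ and $\alpha$. For white noise the correction is infinite, so the It\^o form must be used.
\end{remark}

\begin{assumption}\label{init}
The data $u_0\in L^2(\CO)$ and $v_0\in C^{a_0}(\CO)$, where $a_0>\frac14$, are non-negative and $\CF_0$-measurable.
\end{assumption}

No moments are required, and every non-negative $v_0\in H^1$ is allowed.

\begin{definition}\label{sol}
A solution of \eqref{sys} is an adapted pair $(u,v)$ with the following properties. Almost surely, $u-P_\cdot u_0\in C([0,T];H^{1/4})$ and $v\in\CC^\vartheta_T$ for some fixed $\vartheta>\frac14$. There is a continuous $L^2(\TT)$-valued process $\Phi$ such that for each $t$
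\begin{equation}\label{flux}
\Phi_t=\lim_{\eta\downarrow0}\,-\chi\int_0^tP_{t-r}\big(u_r\,\pa e^{\eta\Delta}v_r\big)\,dr\quad\text{in probability},
\end{equation}
and
\begin{align*}
u_t&=P_tu_0+\pa\Phi_t+\int_0^tP_{t-r}(\gamma u_r)\,dr+\int_0^tP_{t-r}(u_r\,dW_1),\\
v_t&=Q_tv_0+\int_0^tQ_{t-r}(\beta u_r-\alpha v_r)\,dr+\int_0^tQ_{t-r}(v_r\,dW_2).
\end{align*}
\end{definition}

As usual for singular equations, uniqueness is proved among solutions with the correct local expansion. To describe it, write $-\chi v=y+w$, where
\[
y_t=-\chi Q_tv_0-\chi\int_0^tQ_{t-r}(v_r\,dW_2),\qquad
w_t=-\chi\int_0^tQ_{t-r}(\beta u_r-\alpha v_r)\,dr .
\]
Put $J_t=\Phi_t-\int_0^tP_{t-r}(u_r\pa w_r)\,dr$ and $J_{s,t}=J_t-P_{t-s}J_s$. The first equation becomes
\begin{gather}
u_t-P_{t-s}u_s=\pa J_{s,t}+X_{s,t}+F_{s,t},\label{inc}\\
X_{s,t}=\int_s^tP_{t-r}(u_r\,dW_1),\qquad
F_{s,t}=\int_s^tP_{t-r}\big(\pa(u_r\pa w_r)+\gamma u_r\big)\,dr.\notag
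\end{gather}
For spatially smooth $y$, let $K_{s,t}g=\int_s^tP_{t-r}(g_r\,\pa y_r)\,dr$, and define
\begin{equation}\label{iter}
\begin{aligned}
K^1_{s,t}f&=K_{s,t}(P_{\cdot-s}f),&\qquad K^{n+1}_{s,t}f&=K_{s,t}(\pa K^n_{s,\cdot}f)\quad(n=1,2),\\
L^1_{s,t}&=K_{s,t}X_{s,\cdot}\,,& L^2_{s,t}&=K_{s,t}(\pa L^1_{s,\cdot}).
\end{aligned}
\end{equation}
For a solution and a dyadic interval, we compute these objects with $e^{\ep\Delta}y$ and take the limit in probability as $\ep\downarrow0$. Step II below shows that this limit always exists.

\begin{definition}\label{contr}
A solution is controlled if the remainders
\[
R_I=J_I-(K^1_I+K^2_I+K^3_I)u_s-L^1_I-L^2_I
\]
satisfy $\max_{I\in\CD_n}|R_I|_\la=o(2^{-n})$ almost surely.
\end{definition}

\begin{theorem}\label{main}
Let Assumptions \ref{noise} and \ref{init} hold, and let $T>0$ be arbitrary.
\begin{enumerate}
\item[(i)] On the given probability space, \eqref{sys} has a controlled solution on $[0,T]$, and any two are indistinguishable. The solution is non-negative, and for every $M>0$
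\begin{equation}\label{mass}
\PP\Big(\sup_{t\le T}|u_t|_{L^1}>M\,\Big|\,\CF_0\Big)\le e^{T|\gamma|_\infty}|u_0|_{L^1}/M .
\end{equation}
\item[(ii)] Suppose that $\iota_i^n\to\iota_i$ in norm as operators into $H^\delta$, and that admissible data $(u^n_0,v^n_0)$ converge to $(u_0,v_0)$ in probability in $L^2\times C^{a_0}$. Then the solutions converge in probability in $C([0,T];L^2\times C(\CO))$.
\item[(iii)] If $\delta\ge0$, every mild solution with paths in $C([0,T];L^2\times H^1)$ is the controlled solution.
\end{enumerate}
\end{theorem}

After decreasing $\delta$ slightly, (ii) applies to heat-kernel mollifications and Galerkin truncations of the noise. They all lead to the same limit, without counterterms. By (iii), our solution is that of \cite{HMT1} under the hypotheses made there. For rough noise we claim no moment bounds beyond those implied by \eqref{mass}.

The next theorem is proved in Appendix~\ref{app}. In it, an equation holds \emph{weakly} if it holds when tested against $\cos(\pi kx)$ for all $k\ge0$. This includes the existence of the It\^o integrals.

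\begin{theorem}\label{sharp}
Let $\delta\le-\frac14$, and let $u,v$ be adapted with paths in $C([0,T];L^2)$.
\begin{enumerate}
\item[(a)] If $W_2$ is cylindrical on $H^\delta(\CO)$ and the second equation of \eqref{sys} holds weakly, then $v\equiv0$.
\item[(b)] If $W_1$ is cylindrical on $H^\delta(\CO)$, $v$ has paths in $C([0,T];H^1)$, and the first equation holds weakly, then $u\equiv0$.
\end{enumerate}
\end{theorem}

The condition on $v$ in (b) follows from the second equation when, for example, $\iota_2=0$ and $v_0\in H^1$. Hence $\delta>-\frac14$ cannot be relaxed for either noise.

The proof of Theorem~\ref{main} has five steps. Steps I and II bound the iterated integrals \eqref{iter}. Step III turns these bounds into a pathwise estimate for $u$. Step IV gives global solutions of a regularised system, with uniform bounds. Step V proves stability and removes the regularisation.

\section{Proof of Theorem \ref{main}}

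Decreasing $\delta$ and $a_0$ if necessary, we fix exponents such that
\begin{gather*}
0<-\delta<\sigma<\tfrac14<b<c<a<a_0<\tfrac12-\sigma,\\
\tfrac54<\theta<1+a,\qquad 0<\tfrac1q<\min\big(\theta-\tfrac54,\,a-c\big).
\end{gather*}
The number $p\in[2,\infty)$ is arbitrary. Implicit constants may depend on these exponents, on $p$ and $T$, on the coefficients, and on upper bounds for $\|\iota_i\|$.

\subsection{Stochastic convolutions, sewing and doubling}

Write $|\varphi|_{\sigma,\ell}=|(\ell^{-2}-\Delta)^{\sigma/2}\varphi|$. The Gagliardo form of the $H^\sigma$ norm and the bound $\int\min(1,|x/\ell|^{2a})|x|^{-1-2\sigma}dx\les\ell^{-2\sigma}$ give
\begin{equation}\label{mult}
|g\varphi|_{\sigma,\ell}\les\big(|g|_\infty+\ell^a|g|_{C^a}\big)|\varphi|_{\sigma,\ell}.
\end{equation}
Only $0<\sigma<a<1$ is used here.

\begin{lemma}\label{conv}
Let $0<\ell\les1$. Let $B_r:\CH_2\to H^{-\sigma}$ be progressively measurable, vanish outside a deterministic interval of length $\les\ell^2$, and satisfy $|B_r^*\varphi|_{\CH_2}\le|\varphi|_{\sigma,\ell}$. Then $G_t=\int_0^tQ_{t-r}B_r\,dW_2$ satisfies $\big\||G|_{\CC_T^{a_0}}\big\|_p\les1$.
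\end{lemma}

\begin{proof}
Put $\xi_k^2=\ell^{-2}+k^2$ and $d=|x-x'|+|t-t'|^{1/2}$. The Burkholder--Davis--Gundy (BDG) inequality and Parseval's identity give, for $a_0<a'<\frac12-\sigma$,
\[
\|G_t(x)-G_{t'}(x')\|_p^2\les\sum_{k\in\mathbb Z}\xi_k^{2\sigma-2}\min(1,\xi_k^2d^2)\les d^{2a'} .
\]
Kolmogorov's criterion concludes the proof.
\end{proof}

The $L^1$--$L^4$, $L^1$--$L^\infty$ and $L^{4/3}$--$L^2$ smoothing estimates of the heat semigroup show that $w$ is continuous in $W^{1,4}$, and that
\begin{align}
|w|_{\CC^{a_0}_t}+\sup_{r\le t}|\pa w_r|_{L^4}&\les\sup_{r\le t}\big(|u_r|_{L^1}+|v_r|_{L^1}\big),\label{w}\\
|F_I|+\la^{1/4}|F_I|_{H^{1/4}}&\les\la^{3/4}\sup_{r\in I}|u_r|\big(1+|\pa w_r|_{L^4}\big).\label{F}
\end{align}

For an operator $K$ on $L^2$ we use a Schatten norm and an operator norm:
\[
\|K\|_\la=\|(1-\la^2\Delta)^{5/8}K\|_{S_q},\qquad
\|K\|^*_\la=\|(1-\la^2\Delta)^{\theta/2}K\|_{L^2\to L^2}.
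\]
We write $\|K\|_{\la,p}$ for the $L^p(\Omega)$ norm of $\|K\|_\la$. A function $f$ is regarded as an operator on $\mathbb R$, so that $\|f\|_\la=|f|_\la$. Since $q(\theta-\frac54)>1$ and $S_q$ is an operator ideal,
\begin{equation}\label{ideal}
\|K\|_\la\les\la^{-1/q}\|K\|_\la^*,\qquad
\|K\pa K'\|_\la\le\la^{-1}\min\big(\|K\|_\la\|K'\|^*_\la,\ \|K\|^*_\la\|K'\|_\la\big).
\end{equation}
The space $S_q$, $2\le q<\infty$, is $2$-uniformly smooth \cite{TJ}. By \cite{Pi}, $S_q$-valued martingale differences therefore satisfy
\begin{equation}\label{type2}
\Big\|\sum_id_i\Big\|^2_{L^p(\Omega;S_q)}\les\sum_i\|d_i\|^2_{L^p(\Omega;S_q)} .
\end{equation}

Below, $I'=[s',t']$ is a subinterval of $I$ with scale $\mu$. For a family $Z$ indexed by intervals, set
\[
\CS_IZ=\sum_{n\ge0}\ \sum_{I'\in\CD_n(I)}P_{t-t'}Z_{I'}P_{s'-s}.
\]
For families of functions, the semigroup on the right is omitted here and in \eqref{tele}. Comparing Fourier multipliers gives $|P_{t-t'}f|_\la\les\omega_{I'}|f|_\mu$, where $\omega_{I'}=\big(\frac{t-s}{t-s'}\big)^{5/8}$. Moreover,
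\begin{equation}\label{weights}
\sum_{I'\in\CD_n(I)}\omega_{I'}\les(\la/\mu)^2,\qquad
\Big(\sum_{I'\in\CD_n(I)}\omega_{I'}^2\Big)^{1/2}\les(\la/\mu)^{5/4}.
\end{equation}
Hence, if a family $V$ satisfies $\|V_{I'}\|_\mu=o(\mu^2)$ uniformly, pathwise or in $L^p(\Omega)$, telescoping yields
\begin{equation}\label{tele}
V_I=\CS_IZ,\qquad\text{where }Z_I=V_I-P_{t-m}V_{I^-}-V_{I^+}P_{m-s}.
\end{equation}
We call $Z$ the \emph{defect} of $V$.

\begin{lemma}\label{sew}
Suppose that for all $I'\in\bigcup_n\CD_n(I)$ the variable $Z_{I'}$ is $\CF_{t'}$-measurable, that $\|Z_{I'}\|_{\mu,p}\le A\mu^{1+2c}$, and that
\[
\|\EE_{s'-\ell^2}Z_{I'}\|_{\mu,p}\le A\mu^{2+2c}\ell^{-1}+A'\mu^{1+4c}\qquad\text{for }\mu\le\ell\le\sqrt{s'-s}.
\]
Then $\|\CS_IZ\|_{\la,p}\les A\la^{1+2c}+A'\la^{1+4c}$.
\end{lemma}

\begin{proof}
Fix $n$. Let $Z_i$, $0\le i<2^n$, belong to the interval starting at $s_i=s+i\mu^2$. Put $Z_i^{(-1)}=Z_i$. For $0\le j\le n$, put $Z_i^{(j)}=\EE_{s_i-2^j\mu^2}Z_i$ if $2^j\le i$, and $Z_i^{(j)}=0$ otherwise. Then $Z_i=\sum_{j=0}^nd_i^j$, where
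\[
d_i^j=Z_i^{(j-1)}-Z_i^{(j)},\qquad\|d^j_i\|_{\mu,p}\les2^{-j/2}A\mu^{1+2c}+A'\mu^{1+4c}.
\]
For fixed $j$, the $d^j_i$ are martingale differences along each residue class of $i$ modulo $2^j+1$, apart possibly from the first term of the class. We can sum over $i$ either by \eqref{type2} or by the triangle inequality. By \eqref{weights}, this costs the factor $\min\big(2^{j/2}(\la/\mu)^{5/4},(\la/\mu)^2\big)$. Generation $n$ thus contributes at most a constant times
\[
(n+1)\big(A\mu^{1+2c}(\la/\mu)^{5/4}+A'\mu^{1+4c}(\la/\mu)^2\big),\qquad\mu=2^{-n/2}\la .
\]
This is summable because $c>\frac14$.
\end{proof}

The next lemma replaces Gronwall's inequality.

\begin{lemma}\label{double}
Let $Y$ be a continuous, adapted, non-decreasing process on $[0,T]$, with $Y_0\le\Lambda_0$ for a constant $\Lambda_0>0$. Let $C_0\ge1$, $\kappa>0$, $\Lambda_k=(2C_0)^k\Lambda_0$ and $\zeta_k=\inf\{t:Y_t\ge\Lambda_k\}\wedge T$. Suppose that for $1\le k\le n$ there are random variables $\Xi_k$ with
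\begin{equation}\label{dbl}
Y_t\le C_0Y_s+\Lambda_k\Xi_k(t-s)^\kappa\qquad(s\le t\le\zeta_k).
\end{equation}
Then $\PP(Y_T\ge\Lambda_n)\le\max_k\PP(\Xi_k>A)+T(2A)^{1/\kappa}/n$ for all $A>0$.
\end{lemma}

\begin{proof}
Choose $k\le n$ with $\EE(\zeta_k-\zeta_{k-1})\le T/n$. On $\{Y_T\ge\Lambda_n\}$, \eqref{dbl} gives $\frac12\le\Xi_k(\zeta_k-\zeta_{k-1})^\kappa$. Apply Markov's inequality.
\end{proof}

\subsection{Proof of the main result}

To obtain \eqref{flux} we carry along a parameter $\eta\ge0$. From now on $K_{s,t}g$ denotes the pair
\[
\Big(\int_s^tP_{t-r}(g_r\,\pa y_r)\,dr,\ \int_s^tP_{t-r}(g_r\,\pa e^{\eta\Delta}y_r)\,dr\Big).
\]
The derivatives of $J$, $K^n$ and $L^n$ in \eqref{inc} and \eqref{iter} are replaced by $D$, the derivative of the first component. \emph{All constants will be independent of $\eta$.} The choice $\eta=0$ is the setting of Section 2.

For smooth $y$, splitting the time integrals at $m$ gives the following defects:
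\begin{equation}\label{chen}
\begin{aligned}
&K^1:\ 0,\qquad K^2:\ K^1_{I^+}DK^1_{I^-},\qquad K^3:\ K^2_{I^+}DK^1_{I^-}+K^1_{I^+}DK^2_{I^-},\\
&L^1:\ K^1_{I^+}X_{I^-},\qquad L^2:\ K^2_{I^+}X_{I^-}+K^1_{I^+}DL^1_{I^-}.
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Step I: The integrals of first and second order.}
Set
\[
[g]_\la=\sup_{0<|x-x'|\le\la}\Big(\frac{\la}{|x-x'|}\Big)^a|g(x)-g(x')|,\qquad[y]_I=\sup_{r\in I}[y_r]_\la .
\]
Then $[g]_\la\le\min(\la^a|g|_{C^a},\la|\pa g|_\infty)$ and $[y]_{I'}\le(\mu/\la)^a[y]_I$. The heat flow does not increase $[g]_\la$.

A \emph{$Q$-martingale} on $I$ is an adapted process with all moments in $C(I;C^1(\TT))$ such that $\EE_{r'}y_r=Q_{r-r'}y_{r'}$ for $r'\le r$ in $I$.

\begin{claim}\label{c1}
For every $Q$-martingale $y$ on $I$,
\[
\|K^1_I\|_\la^*\les\la[y]_I\quad\text{pathwise},\qquad\|K_I^2\|_{\la,p}\les\la^{1-1/q}\|[y]_I\|_{2p}^2 .
\]
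\end{claim}

\begin{proof}
It suffices to treat the second component, since $\eta=0$ gives the first. Split $g$ into its mollification at a scale $\rho\le\la$ and the rest, and integrate by parts in the rest. This gives
\[
|\langle f\pa g,\varphi\rangle|\les[g]_\la\la^{-a}\rho^{a-1}\big(|f||\varphi|+\rho|\pa f||\varphi|+\rho|f||\pa\varphi|\big).
\]
Let $(\pa g)$ denote multiplication by $\pa g$. For $\tau_1,\tau_2\le\la^2$, the choice $\rho^2=\tau_1\wedge\tau_2$ yields
\[
\|P_{\tau_1}(\pa g)P_{\tau_2}\|^*_\la\les[g]_\la\la^{\theta-a}\tau_1^{-\theta/2}(\tau_1\wedge\tau_2)^{(a-1)/2},
\]
and the same bound with $\theta=0$ for the plain operator norm. Since $\theta<1+a$, integration proves the first assertion. Using the bound twice, we also get
\begin{multline}\label{plain}
\|P_{\tau_1}(\pa g)\,\pa P_\tau(\pa g')P_{\tau_2}\|_\la^*\\
\les[g]_\la[g']_\la\la^{\theta-2a}\tau_1^{-\theta/2}(\tau_1\wedge\tau)^{(a-1)/2}\tau^{-1/2}(\tau\wedge\tau_2)^{(a-1)/2}.
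\end{multline}
Put $\tau_1=t-r$, $\tau=r-r'$ and $\tau_2=r'-s$. Then
\[
K^2_I=\iint_{s<r'<r<t}P_{\tau_1}(\pa e^{\eta\Delta}y_r)\,\pa P_\tau(\pa y_{r'})P_{\tau_2}\,dr'dr .
\]
We insert $y_r=(y_r-Q_\tau y_{r'})+Q_\tau y_{r'}$ and treat the two parts separately.

\emph{The centred part.} The triangle is the union of the squares $(I')^+\times(I')^-$. So this part equals $\CS_IZ$, where $Z_I$ is its integral over $I^+\times I^-$. Conditioning on $\CF_{r'}$ shows that $\EE_sZ_I=0$. On $I^+\times I^-$ we have $\tau+\tau_i\ge\la^2/2$, and $\tau$ vanishes only at one corner. The singularities of \eqref{plain} there are $\tau^{a-3/2}$, $\tau_1^{(a-1-\theta)/2}$ and $\tau_2^{(a-1)/2}$, and all three are integrable. By scaling and \eqref{ideal}, $\|Z_{I'}\|_\mu\les\mu^{1-1/q}(\mu/\la)^{2a}[y]_I^2$. Lemma~\ref{sew}, with $A=C\la^{-2c-1/q}\|[y]_I\|^2_{2p}$ and $A'=0$, gives the required bound.

\emph{The conditional mean.} Here \eqref{plain} is not integrable near $\tau=0$, and we need a cancellation. Let $g=y_{r'}$ and $\psi_1=\pa e^{\eta\Delta}Q_\tau g$. We claim that
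\begin{equation}\label{cancel}
|\langle\psi_1\,\pa P_\tau(f\pa g),\varphi\rangle|\les[g]_\la^2\la^{-2a}\tau^{a-1}\big(|\pa f||\varphi|+|f||\pa\varphi|\big).
\end{equation}
Put $E=[g]_\la\la^{-a}\tau^{(a-1)/2}$, so that $|\psi_1|_\infty\les E$. Let $\mathsf p$ be the Gaussian kernel of $P_\tau$ on $\mathbb R$. The commutator $\pa P_\tau(f\pa g)-f\pa^2P_\tau g$ has the value
\[
\int_{\mathbb R}\big[\mathsf p''(x-z)(f(z)-f(x))-\mathsf p'(x-z)\pa f(z)\big](g(z)-g(x))\,dz
\]
at $x$. By Minkowski's inequality its $L^2$ norm is $\les E|\pa f|$. To prove \eqref{cancel}, it thus remains to write $\psi_1\pa^2P_\tau g=\pa\Psi$ with $|\Psi|_\infty\les E^2$.

Let $\psi=\pa e^{(r_u\wedge r_v)\tau\Delta}g$, so that $|\psi|_\infty\les E$. The product in question is $e^{z_1\Delta}\psi\cdot\pa e^{z_2\Delta}\psi$ for some $z_1,z_2\ge0$. By the product rule we may assume $z_1\le z_2$. Put $\bar z=(z_1+z_2)/2$ and $\psi_\pm=e^{(\bar z\pm z)\Delta}\psi$. Then
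\[
\frac d{dz}(\psi_-\pa\psi_+)=\pa\big(\psi_-\pa^2\psi_+-\pa\psi_-\pa\psi_+\big).
\]
Hence we can take
\[
\Psi=\tfrac12(e^{\bar z\Delta}\psi)^2+\int_0^{\bar z-z_1}\big(\psi_-\pa^2\psi_+-\pa\psi_-\pa\psi_+\big)\,dz .
\]
The integrand is $\les E^2\big(\bar z^{-1}+\bar z^{-1/2}(\bar z-z)^{-1/2}\big)$. So $|\Psi|_\infty\les E^2$, and \eqref{cancel} follows.

We use \eqref{cancel} when $\tau\le\tau_1$, and \eqref{plain} otherwise. The $\|\cdot\|_\la^*$ norm of the integrand of this part is then at most $C[y]_I^2\la^{\theta-2a}$ times
\[
\tau_1^{\frac{a-1-\theta}2}\tau^{\frac a2-1}+\tau_1^{\frac{a-1-\theta}2}\tau^{-\frac12}\tau_2^{\frac{a-1}2}+\tau_1^{-\frac\theta2}\tau^{a-1}\tau_2^{-\frac12}.
\]
Every exponent exceeds $-1$, and each term has degree $a-\frac32-\frac\theta2$. The integral over the triangle is therefore $\les\la[y]^2_I$, and \eqref{ideal} concludes the proof.
\end{proof}

\medskip\noindent\textbf{Step II: The remaining integrals.}
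A \emph{driver} is a process $y_t=Q_ty_0+\int_0^tQ_{t-r}B_r\,dW_2$ for which there is a constant $A$ such that, almost surely,
\[
|y_0|_{C^a}\le A,\qquad|B_r^*\varphi|_{\CH_2}\le A|\varphi|_{H^\sigma},\qquad
|(B_r-B_{r'})^*\varphi|_{\CH_2}\le A\ell^a|\varphi|_{\sigma,\ell}
\]
whenever $|r-r'|\le\ell^2$. The least such $A$ is $\|y\|_\CY$. Drivers of the form $e^{\ep\Delta}y$, $\ep>0$, are called \emph{smooth}. They form a vector space of $Q$-martingales. By Lemma~\ref{conv}, $\|[y]_I\|_p\les\la^a\|y\|_\CY$.

For $X_{s,t}=\int_s^tP_{t-r}\Theta_r\,dW_1$, let $\|X\|_\CX$ be the least constant $A$ such that $|\Theta_r^*e^{i\pi kx}|_{\CH_1}\le A(r^{-1}+k^2)^{\sigma/2}$ almost surely, for all $r$ and $k$. If $\|X\|_\CX\le1$ and $0\le\nu<\frac12-\sigma$, the BDG inequality gives
\begin{equation}\label{X}
\big\||X_I|_{H^\nu}\big\|_p^2\les\int_s^t(t-r)^{-\frac12-\nu}\big(r^{-\sigma}+(t-r)^{-\sigma}\big)dr\les\la^{1-2\sigma-2\nu}\les\la^{2(a-\nu)} .
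\end{equation}
Since $\nu>\frac14$ is allowed, Kolmogorov's criterion shows that $X_{0,\cdot}$ is continuous in $H^{1/4}$.

The collection $\mathbb M=(K^1,K^2,K^3,L^1,L^2,X)$ is called the \emph{model}. Its norm $|\mathbb M|$ is the supremum over dyadic $I$ of
\[
\sum_{n=1}^3\frac{\|K^n_I\|_\la}{\la^{1+nb}}+\sum_{n=1}^2\frac{|L^n_I|_\la}{\la^{1+(n+1)b}}+\frac{|X_I|+\la^{1/4}|X_I|_{H^{1/4}}}{\la^b}.
\]

\begin{claim}\label{c2}
If $y,y'$ are smooth drivers and $\|y\|_\CY,\|y'\|_\CY,\|X\|_\CX,\|X'\|_\CX\le M$, then
\[
\big\||\mathbb M|\big\|_p\le C_M,\qquad\big\||\mathbb M-\mathbb M'|\big\|_p\le C_M\big(\|y-y'\|_\CY+\|X-X'\|_\CX\big).
\]
\end{claim}

\begin{proof}
Each entry of $\mathbb M$ is a homogeneous polynomial in $(y,X)$. By polarisation and scaling, it suffices to prove the first bound for $M=1$. Since $\sum_I\la^{(c-b)p}<\infty$ for large $p$, it is enough to show
\[
\|K^n_I\|_{\la,p}\les\la^{1+nc},\qquad\|L^n_I\|_{\la,p}\les\la^{1+(n+1)c},
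\]
and to use \eqref{X}. Claim~\ref{c1} covers $K^1$ and $K^2$. Because $y$ is smooth, $K^3_I$, $L^1_I$ and $L^2_I$ are $o(\la^2)$, so \eqref{tele} applies to them.

\emph{(a) The term $K^3$.} Its defect on $I$ is a deterministic cubic form $\Gamma(y)=\Gamma(y,y,y)$ in $y|_I$, which we take symmetric. Claim~\ref{c1}, \eqref{ideal} and polarisation give, for all $Q$-martingales on $I$,
\begin{equation}\label{tri}
\|\Gamma(y_1,y_2,y_3)\|_{\la,p}\les\la^{1-1/q}\prod_{i=1}^3\|[y_i]_I\|_{4p}.
\end{equation}
In particular $\|\Gamma(y)\|_{\la,p}\les\la^{1+3c}$. We shall show that
\begin{equation}\label{memory}
\|\EE_{s-\ell^2}\Gamma(y)\|_{\la,p}\les\la^{1-1/q}\big(\la^{1+2a}\ell^{a-1}+\la^{4a}\big)\qquad(\la\le\ell\le\sqrt s).
\end{equation}
Used on the subintervals of $I$, these two bounds verify the hypotheses of Lemma~\ref{sew} with $A=C\la^c$ and $A'=C$. This gives the estimate for $K^3$.

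To prove \eqref{memory}, we freeze $B$ at earlier and earlier times. For $r'\le r\le s$ and $z\in I$, put
\[
\bar y^r_z=Q_{z-r}y_r,\qquad G^{r',r}_z=\int_r^zQ_{z-z'}B_{r'}\,dW_2(z'),\qquad y^r=\bar y^r+G^{r,r}.
\]
These are $Q$-martingales on $I$. Given $\CF_r$, the process $G^{r',r}$ is centred Gaussian. Odd powers of it have conditional mean zero, so
\begin{equation}\label{odd}
\EE_r\Gamma(\bar y^r+G^{r',r})=\Gamma(\bar y^r)+3\,\EE_r\Gamma(\bar y^r,G^{r',r},G^{r',r}).
\end{equation}
Choose $\ell_j=2^j\ell_0$, $0\le j\le k$, with $\ell_0\in[\la,2\la)$ and $\ell_k=\ell$. Put $r_j=s-\ell_j^2$. For $r=r_j$ and, when $j<k$, $r'=r_{j+1}$, the following bounds hold in every $L^p(\Omega)$:
\begin{gather*}
[y-y^{r_0}]_I\les\la^{2a},\qquad[\bar y^r]_I\les\la\ell_j^{a-1}\le\la^a,\qquad[G^{r,r}]_I+[G^{r',r}]_I\les\la^a,\\
[G^{r,r}-G^{r',r}]_I\les\la^a\ell_j^a,\qquad[\bar y^r+G^{r',r}-y^{r'}]_I\les\la\ell_j^{2a-1}.
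\end{gather*}
They follow from Lemma~\ref{conv} and from $|\pa Q_{z-r}g|_\infty\les\ell_j^{a-1}|g|_{C^a}$ for $z\in I$. For the last one, note that the process equals $Q_{z-r}g$, where $g=\int_{r'}^rQ_{r-z'}(B_{z'}-B_{r'})\,dW_2(z')$ has $C^a$ norm $\les\ell_j^a$.

We now use \eqref{tri} four times, omitting the factor $\la^{1-1/q}$.
\begin{itemize}
\item Replacing $y$ by $y^{r_0}$ changes $\Gamma$ by $O(\la^{4a})$.
\item By \eqref{odd}, replacing $y^r$ by $\bar y^r+G^{r',r}$ changes $\EE_r\Gamma$ by
\[
3\,\EE_r\Gamma\big(\bar y^r,\,G^{r',r}-G^{r,r},\,G^{r',r}+G^{r,r}\big)=O(\la^{1+2a}\ell_j^{2a-1}).
\]
\item Replacing $\bar y^r+G^{r',r}$ by $y^{r'}$ changes $\Gamma$ by $O(\la^{1+2a}\ell_j^{2a-1})$.
\item By \eqref{odd}, $\EE_{r_k}\Gamma(y^{r_k})=O(\la^{1+2a}\ell^{a-1})$.
\end{itemize}
Apply $\EE_{r_k}$ and sum over $j$. Since $a<\frac12$, we have $\sum_j\ell_j^{2a-1}\les\la^{2a-1}$, and \eqref{memory} follows.

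\emph{(b) The term $L^1$.} Let $y$ be any $Q$-martingale on $I$ which is the sum of $Q_{\cdot-s}y_s$ and a stochastic convolution against $W_2$. It\^o integrals against $W_1$ and $W_2$ are orthogonal, so the defect on $I'$ has mean zero given $\CF_{s'}$. By Claim~\ref{c1} and \eqref{X}, its norm is $\les\mu^{1+2a}\la^{-a}\|[y]_I\|_{2p}$. Lemma~\ref{sew} gives
\begin{equation}\label{L1}
\|L^1_I\|_{\la,p}\les\la^{1+a}\|[y]_I\|_{2p},
\end{equation}
which implies the estimate for $L^1$.

\emph{(c) The term $L^2$.} Its defect $Z_I(y)$ is quadratic in $y$. By Claim~\ref{c1} and \eqref{L1},
\[
\|Z_I(y)\|_{\la,p}\les\la^{1+a-1/q}\|[y]_I\|_{4p}^2
\]
for all $y$ as in (b). For our driver this is $\les\la^{1+3c}$. Since $[y-y^s]_I\les\la^{2a}$ in every $L^p(\Omega)$, polarisation gives $\|Z_I(y)-Z_I(y^s)\|_{\la,p}\les\la^{1+4c}$.

Let $\mathcal G$ be generated by $\CF_s$ and the increments of $W_2$ after $s$. Then $Z_I(y^s)$ is linear in $X_{s,\cdot}$, with $\mathcal G$-measurable coefficients. Every square-integrable $\mathcal G$-measurable variable is an $\CF_s$-measurable variable plus an It\^o integral against $W_2$. Hence $\EE[X_{s,r}|\mathcal G]=0$, and so $\EE_sZ_I(y^s)=0$. Lemma~\ref{sew}, with $A=C\la^c$ and $A'=C$, completes the proof.
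\end{proof}

By continuity, the model, the relations \eqref{chen} and Claim~\ref{c2} extend to all $\|\cdot\|_\CY$-limits of smooth drivers. We apply this to solutions as follows. By conditioning on events in $\CF_0$, we may assume that the data are bounded in $L^2\times C^{a_0}$. Put
\[
N_t(f)=|(1-r_ut\Delta)^{1/8}f|,\qquad\text{so that}\quad N_t(P_{t-s}f)\le N_s(f).
\]
Let $(u,v)$ be a solution. Then $v\in\CC^{a_0}_T$, by Lemma~\ref{conv}, \eqref{mult} with $\vartheta$ in place of $a$, \eqref{w} and localisation. Both $N_t(u_t)$ and $|v|_{\CC^a_t}$ are continuous in $t$.

Given a stopping time $\zeta$, define $y$ and $X$ on all of $[0,T]$ by the integrands
\[
B_r=-\chi v_{r\wedge\zeta}\,\iota_2,\qquad\Theta_r=1_{\{r\le\zeta\}}u_r\,\iota_1 .
\]
They agree with the original $y$ and $X$ up to time $\zeta$. By \eqref{mult} and the inequality $|fe^{i\pi kx}|_{H^\sigma}\les|k|^\sigma|f|+|f|_{H^\sigma}$,
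\begin{equation}\label{data}
\|y\|_\CY\les\big\||v|_{\CC^a_\zeta}\big\|_\infty,\qquad
\|X\|_\CX\les\big\|\sup_{r\le\zeta}N_r(u_r)\big\|_\infty .
\end{equation}
The integrands are bilinear in $(v,\iota_2)$ and in $(u,\iota_1)$. So the corresponding bounds hold for differences, with $\iota_i-\iota'_i$ measured as an operator into $H^{-\sigma}$.

The bounds on $B$ also hold with $-\delta$ in place of $\sigma$, and
\[
|(1-e^{\ep\Delta})\varphi|_{-\delta,\ell}\le\ep^{(\sigma+\delta)/2}|\varphi|_{\sigma,\ell}.
\]
As $v_0\in C^{a_0}$, it follows that $\|e^{\ep\Delta}y-y\|_\CY\to0$ whenever the right-hand sides of \eqref{data} are finite. By localisation, the limits required in Definition~\ref{contr} exist for every solution.

\medskip\noindent\textbf{Step III: A pathwise estimate.}
The next claim is deterministic. The functions in it may be vector-valued.

\begin{claim}\label{c3}
Let $u,J\in C([0,\zeta];L^2)$ satisfy \eqref{inc}, and let $\mathbb M$ satisfy \eqref{chen}. Suppose that, for some $\Xi\ge1$ and all dyadic $I\subset[0,\zeta]$,
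\[
|\mathbb M|\le\Xi,\qquad\sup_{r\le\zeta}|u_r|\le\Xi,\qquad|F_I|+\la^{1/4}|F_I|_{H^{1/4}}\le\Xi\la^{3/4},
\]
and that $|R_I|_\la=o(\la^2)$ uniformly. Then $|R_I|_\la\le C(\Xi)\la^{7/4+b}$ for these $I$, and
\begin{equation}\label{path}
|u_t-P_{t-s}u_s|_{H^{1/4}}+|J_{s,t}|\le C(\Xi)(t-s)^{\frac b2-\frac18}\qquad(0\le s\le t\le\zeta).
\end{equation}
Here $C(\cdot)$ is a fixed increasing function.
\end{claim}

\begin{proof}
The defect of $J$ vanishes. By \eqref{chen}, the defect of $R$ is $Z_I=\sum_{j=1}^3K^j_{I^+}U_j$, where
\begin{gather*}
U_3=u_m-P_{m-s}u_s,\qquad U_2=U_3-DK^1_{I^-}u_s-X_{I^-},\\
U_1=U_2-DK^2_{I^-}u_s-DL^1_{I^-}.
\end{gather*}
Equation \eqref{inc} says that $U_1=D(K^3_{I^-}u_s+L^2_{I^-}+R_{I^-})+F_{I^-}$. Therefore
\[
|U_j|\les\Xi^2\la^{(4-j)b}+\Xi\la^{3/4}+\la^{-1}|R_{I^-}|_\la .
\]
Since $1+4b>\frac74+b>2$, this gives
\begin{equation}\label{Z}
|Z_I|_\la\les\Xi^3\la^{7/4+b}+\Xi\la^b|R_{I^-}|_\la .
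\end{equation}
Let $\varrho$ be the supremum of $\la^{-7/4-b}|R_I|_\la$ over dyadic $I\subset[0,\zeta]$ with $\la\le\la_0$. We have $R_I=\CS_IZ$ by \eqref{tele}, and $|Z_I|_\la=O(\la^{7/4+b})$ by \eqref{Z} and the hypothesis on $R$. So \eqref{weights} shows first that $\varrho<\infty$, and then that $\varrho\le C\Xi^3+C\Xi\la_0^b\varrho$. Choose $\la_0$ with $C\Xi\la_0^b=\frac12$. This bounds $R_I$ for $\la\le\la_0$.

Larger intervals are reached by applying $R_I=P_{t-m}R_{I^-}+R_{I^+}+Z_I$ and \eqref{Z} a number of times that depends only on $\Xi$. It follows that $|J_I|_\la\le C(\Xi)\la^{1+b}$. Since $|Df|_{H^{1/4}}\les\la^{-5/4}|f|_\la$, equation \eqref{inc} gives \eqref{path} for dyadic intervals. Any other interval is, up to its endpoints, a union of dyadic ones with at most two from each generation. Summing over these, and using the continuity of $u$ and $J$, proves \eqref{path}.
\end{proof}

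\begin{claim}\label{c4}
Suppose that $\iota_1,\iota_2$ are bounded into $L^2$. Then a mild solution with paths in $C([0,\zeta];L^2\times H^1)$ is a controlled solution on $[0,\zeta]$. With $J_I=K_Iu$, the condition $|R_I|_\la=o(\la^2)$ holds for every $\eta\ge0$.
\end{claim}

\begin{proof}
The flux $u\,\pa v$ is continuous in $L^1$, and $\|P_\tau\|_{L^1\to H^{5/4}}\les\tau^{-7/8}$. Together with Lemma~\ref{conv} and \eqref{X}, this gives the properties in Definition~\ref{sol}. Moreover $y=-\chi v-w$ is continuous in $H^1$, and
\[
|K_Ig|_\la\les\la^{3/2}\sup_{r\in I}|g_r||\pa y_r| .
\]
So the integrals \eqref{iter} exist classically and agree with their mollified limits. The operator $\mathcal T=DK_{s,\cdot}$ has norm $O(\la^{1/2})$ on $C(I;L^2)$. Iterating $u=P_{\cdot-s}u_s+X_{s,\cdot}+F_{s,\cdot}+\mathcal Tu$ and using \eqref{F}, we find
\[
R_I=K_I\big(\mathcal T^3u+\mathcal T^2X_{s,\cdot}+(1+\mathcal T+\mathcal T^2)F_{s,\cdot}\big)=O(\la^{9/4}).\qedhere
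\]
\end{proof}

\medskip\noindent\textbf{Step IV: The regularised system.}
For $\ep\in(0,1]$, replace $\iota_i$ by $e^{\ep\Delta}\iota_i$ and $v_0$ by $e^{\ep\Delta}v_0$.

\begin{claim}\label{c5}
The regularised system has a non-negative mild solution $(u^\ep,v^\ep)$ with paths in $C([0,T];L^2\times H^1)$. It satisfies \eqref{mass}, and $\sup_tN_t(u^\ep_t)+|v^\ep|_{\CC^a_T}$ is bounded in probability. The bound depends only on upper bounds for $|u_0|$, $|v_0|_{C^{a_0}}$ and $\|\iota_i\|$, and not on $\ep$.
\end{claim}

\begin{proof}
We omit the index $\ep$. The noise coefficients are now Lipschitz on $L^2\times H^1$, and $|P_\tau\pa(f\pa g)|\les\tau^{-3/4}|f||\pa g|$. The usual contraction argument with a cut-off gives a unique mild solution up to the explosion time of its $L^2\times H^1$ norm. We work up to a stopping time $\zeta$ at which this norm is still bounded. None of the estimates in (a)--(c) below depends on $\zeta$.

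Since $|\langle f\pa v,\pa f\rangle|\les|\pa v||f|^{1/2}|f|_{H^1}^{3/2}$, the linear equation for $u$ is coercive. Its variational solution is mild, and hence equals $u$. It\^o's formula for $|u^-|^2$ and Gronwall's lemma give $u\ge0$. As $\beta u\ge0$, the same argument gives $v\ge0$.

\emph{(a) The mass.} Testing against $1$ shows that $e^{-t|\gamma|_\infty}|u_t|_{L^1}$ is a non-negative local supermartingale. This gives \eqref{mass}. Decrease $\zeta$ so that $|u|_{L^1}\le M$ on $[0,\zeta]$. For large $M$, this changes $\zeta$ only with small probability.

\emph{(b) The chemical.} Apply Lemma~\ref{double} to $Y_t=|v|_{\CC^a_{t\wedge\zeta}}$, with $\Lambda_0=M\ge|v_0|_{C^a}$. By Lemma~\ref{conv}, \eqref{mult} and the estimate behind \eqref{w}, the process $z=v-Q_\cdot v_0$ has $\CC^{a_0}$ norm at most $\Lambda_k\Xi_k$ on $[0,\zeta_k\wedge\zeta]$, where $\|\Xi_k\|_p\les1$. For $r\ge s$, write
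\[
v_r=Q_{r-s}v_s+(z_r-Q_{r-s}z_s).
\]
The bracket vanishes at $r=s$ and has $\CC^{a_0}$ norm $\les\Lambda_k\Xi_k$. This gives \eqref{dbl} with $\kappa=(a_0-a)/2$. So $Y_T$ is bounded in probability. Decrease $\zeta$ again so that $|v|_{\CC^a_\zeta}\le M'$, with $M'$ large.

\emph{(c) The cells.} Now let $Y_t=\sup_{r\le t\wedge\zeta}N_r(u_r)$. Build the model from $(y,X/\Lambda_k)$, with the integrands stopped at $\zeta_k\wedge\zeta$. By \eqref{data} and Claim~\ref{c2}, its moments are bounded uniformly in $k$ and $\ep$. By \eqref{w}, \eqref{F} and Claim~\ref{c4}, we can apply Claim~\ref{c3} to $u/\Lambda_k$ on $[0,\zeta_k\wedge\zeta]$. Since
\[
N_t(u_t)\le N_s(u_s)+C|u_t-P_{t-s}u_s|_{H^{1/4}},
\]
we obtain \eqref{dbl}, with $\Xi_k$ bounded in probability uniformly in $k$ and $\ep$. Lemma~\ref{double} bounds $Y_T$ in probability.

In particular, $\beta u-\alpha v$ stays bounded in $L^2$ up to the explosion time. The linear equation for $v$ then keeps $v$ bounded in $H^1$, so there is no explosion.
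\end{proof}

\medskip\noindent\textbf{Step V: Stability and passage to the limit.}
Let $(u,v)$ and $(u',v')$ be controlled solutions with the same $W_1,W_2$, but possibly different initial data and operators $\iota_i,\iota'_i$. We take $\eta=0$, unless both are as in Claim~\ref{c4}, in which case $\eta$ is arbitrary. Let $M$ exceed the norms of all the data. Let $\zeta$ be the first time at which one of $N_t(u_t)$, $N_t(u'_t)$, $|v|_{\CC^a_t}$, $|v'|_{\CC^a_t}$ reaches $M$, or $T$ if there is no such time. Put
\begin{gather*}
Y_t=\sup_{r\le t\wedge\zeta}N_r(u_r-u'_r)+|v-v'|_{\CC^a_{t\wedge\zeta}},\\
Y^\sharp=\sup_{t\le\zeta}\big(|u_t-u'_t-P_t(u_0-u_0')|_{H^{1/4}}+|J_t-J'_t|\big).
\end{gather*}

\begin{claim}\label{c6}
For every $\rho>0$ there is $\Lambda_0=\Lambda_0(M,\rho)>0$ such that $\PP(Y_T+Y^\sharp>\rho)\le\rho$ whenever, almost surely,
\[
|u_0-u_0'|+|v_0-v'_0|_{C^a}+\sum_{i=1}^2\|\iota_i-\iota_i'\|_{\CH_i\to H^{-\sigma}}\le\Lambda_0 .
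\]
\end{claim}

\begin{proof}
Use the notation of Lemma~\ref{double}, and stop all integrands at $\zeta_k\wedge\zeta$. By \eqref{data} for differences, $\|y-y'\|_\CY+\|X-X'\|_\CX\le C_M\Lambda_k$. The pair $\big((u-u')/\Lambda_k,\,u'\big)$ satisfies \eqref{inc}, with $J$, $X$ and $F$ transformed in the same way. Transform $L^n$ and $R$ likewise, and replace $K^n$ by
\[
\begin{pmatrix}K^n&(K^n-K'^{\,n})/\Lambda_k\\0&K'^{\,n}\end{pmatrix}.
\]
This is the direct sum of the two models, conjugated by a constant matrix. Hence \eqref{chen} and the formula for $R$ are preserved. By Claim~\ref{c2}, the moments of the new model are bounded in terms of $M$ alone. By \eqref{w} and \eqref{F}, applied also to differences, the new $F$ satisfies the hypothesis of Claim~\ref{c3} with a constant $C_M$.

Claim~\ref{c3} now bounds the increments of $u-u'$. The argument in (b) of Claim~\ref{c5} bounds those of $v-v'$. Together they give \eqref{dbl}, and also $Y^\sharp\le\Lambda_k\Xi_k$ on $\{Y_T<\Lambda_k\}$. The variables $\Xi_k$ are bounded in probability, uniformly in $k$, $\Lambda_0$ and $\eta$.

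Choose $\rho'\le\rho/2$ so small that $\PP(\rho'\Xi_k>\rho/2)\le\rho/2$. By Lemma~\ref{double}, there is an $n$, independent of $\Lambda_0$, with $\PP(Y_T\ge\Lambda_n)\le\rho/2$. Finally, choose $\Lambda_0$ so that $\Lambda_n=\rho'$.
\end{proof}

\emph{Uniqueness.} For equal data, Claim~\ref{c6} holds for every $\rho$ and every large $M$. So two controlled solutions coincide. With Claim~\ref{c4}, this also proves (iii).

\emph{Existence.} We have $e^{\ep\Delta}v_0\to v_0$ in $C^a$, and $e^{\ep\Delta}\iota_i\to\iota_i$ in norm as operators into $H^{-\sigma}$. By Claims~\ref{c5} and \ref{c6} with $\eta=0$, the triple $(u^\ep-P_\cdot u_0,v^\ep,J^\ep)$ is Cauchy in probability in
\[
C([0,T];H^{1/4})\times\CC^a_T\times C([0,T];L^2).
\]
Denote the limit by $(u-P_\cdot u_0,v,J)$. Then $u$ and $v$ are adapted and non-negative, and \eqref{mass} holds. By Lemma~\ref{conv}, \eqref{w}, \eqref{F} and \eqref{X}, the equation for $v$ and equation \eqref{inc} pass to the limit.

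By Claim~\ref{c2}, \eqref{data} and localisation, the models of $(u^\ep,v^\ep)$ converge in probability to the model of $(u,v)$. So $R^\ep_I\to R_I$ in probability in $L^2$, for each dyadic $I$. By Claim~\ref{c3}, $\sup_I\la^{-7/4-b}|R_I^\ep|_\la$ is bounded in probability. By Fatou's lemma, $\sup_I\la^{-7/4-b}|R_I|_\la$ is finite almost surely. Since $\frac74+b>2$, this is stronger than the condition of Definition~\ref{contr}.

It remains to verify \eqref{flux}. Let
\[
J^{\ep,\eta}_t=\int_0^tP_{t-r}\big(u^\ep_r\,\pa e^{\eta\Delta}y^\ep_r\big)\,dr .
\]
By Claim~\ref{c6}, this converges in probability as $\ep\downarrow0$, uniformly in $\eta\ge0$. The limit is $\int_0^tP_{t-r}(u_r\pa e^{\eta\Delta}y_r)\,dr$ for $\eta>0$, and it is $J_t$ for $\eta=0$. For fixed $\ep$ we have $J^{\ep,\eta}_t\to J^{\ep,0}_t$ as $\eta\downarrow0$. Exchanging the limits gives
\[
J_t=\lim_{\eta\downarrow0}\int_0^tP_{t-r}\big(u_r\,\pa e^{\eta\Delta}y_r\big)\,dr\quad\text{in probability}.
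\]
The corresponding limit for $w$ is classical, because $w\in C([0,T];W^{1,4})$. Adding the two proves \eqref{flux}, and with it (i).

\emph{Continuous dependence.} The solutions just constructed inherit the uniform bounds of Claim~\ref{c5}. Condition on the events in $\CF_0$ on which the initial data are bounded and close to each other. Claim~\ref{c6} then gives (ii). This completes the proof of Theorem~\ref{main}.\qed

\appendix
\section{Proof of Theorem \ref{sharp}}\label{app}

In case (a), let $(z,r_z)=(v,r_v)$. In case (b), let $(z,r_z)=(u,r_u)$. Put $e_k=\sqrt2\cos(\pi kx)$ and $z_k=\langle z,e_k\rangle_{L^2(\CO)}$ for $k\ge1$. In both cases
\[
dz_k=(-r_z\pi^2k^2z_k+g_k)\,dt+dM_k,\qquad d\langle M_k\rangle=|ze_k|^2_{H^{-\delta}}\,dt,\qquad|g_k|\le kG,
\]
where $G$ is continuous and adapted. We can take $G=C(|u|+|v|)$ in (a), and $G=C|u|(1+|\pa v|)$ in (b).

The It\^o integral must also exist for the test function $1$. This means that $\int_0^T|z|^2_{H^{-\delta}}dt<\infty$ almost surely, and $-\delta\ge\frac14$. Let $\zeta\le T$ be the first time at which $|z_t|+G_t+\int_0^t|z|^2_{H^{1/4}}dr\ge n$, or $T$ if there is none. It\^o's formula for $z_k^2$ gives
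\[
\EE\int_0^\zeta|ze_k|^2_{H^{1/4}}\,dt\le C_n+Ck^2\,\EE\int_0^\zeta z_k^2\,dt .
\]
Multiply by $k^{-3/2}$ and sum over $k$. The sum on the right is finite, because $\sum_kk^{1/2}z_k^2\les|z|_{H^{1/4}}^2$. Letting $n\to\infty$, we find that
\begin{equation}\label{div}
\sum_{k\ge1}k^{-3/2}|z_te_k|^2_{H^{1/4}}<\infty\qquad\text{for almost all }(t,\omega).
\end{equation}
Now let $0\ne f\in L^2(\CO)$. By the Riemann--Lebesgue lemma, $|fe_k|\to|f|$. The projection of $fe_k$ onto the modes below $k/2$ tends to zero, since it involves only modes of $f$ above $k/2$. Hence $|fe_k|_{H^{1/4}}^2\gtrsim k^{1/2}|f|^2$ for all large $k$.

So the series in \eqref{div} diverges unless $z_t=0$. By continuity, $z\equiv0$ almost surely.\qed

\begin{thebibliography}{99}
\bibitem{BJQ} R.~Balan, M.~Jolis, L.~Quer-Sardanyons, \emph{SPDEs with affine multiplicative fractional noise in space with index $\frac14<H<\frac12$}, Electron. J. Probab. 20 (2015).
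\bibitem{CHM} I.~Chevyrev, B.~Hambly, A.~Mayorcas, \emph{A stochastic model of chemorepulsion with additive noise and nonlinear sensitivity}, arXiv:2106.11165.
\bibitem{CKPPS} J.-H.~Choi, A.~Kumar, A.~Pitrone, S.~Popat, M.~Sauerbrey, \emph{The stochastic Keller--Segel system in critical spaces}, arXiv:2607.27472.
\bibitem{Da} A.~M.~Davie, \emph{Differential equations driven by rough paths: an approach via discrete approximation}, Appl. Math. Res. Express (2008).
\bibitem{DD} F.~Delarue, R.~Diel, \emph{Rough paths and 1d SDE with a time dependent distributional drift: application to polymers}, Probab. Theory Related Fields 165 (2016).
\bibitem{Ge} M.~Gerencs\'er, \emph{Regularisation by regular noise}, Stoch. Partial Differ. Equ. Anal. Comput. 11 (2023).
\bibitem{GT} M.~Gubinelli, S.~Tindel, \emph{Rough evolution equations}, Ann. Probab. 38 (2010).
\bibitem{Ha} M.~Hairer, \emph{Rough stochastic PDEs}, Comm. Pure Appl. Math. 64 (2011).
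\bibitem{HJR} E.~Hausenblas, B.~Jidjou Moghomye, P.~A.~Razafimandimby, \emph{Well-posedness of 2D stochastic parabolic-parabolic Keller--Segel system with logistic source}, arXiv:2610.22458.
\bibitem{HMT1} E.~Hausenblas, D.~Mukherjee, T.~Tran, \emph{The one-dimensional stochastic Keller--Segel model with time-homogeneous spatial Wiener processes}, J. Differential Equations 310 (2022), 506--554; arXiv:2009.13789.
\bibitem{HMT2} E.~Hausenblas, D.~Mukherjee, T.~Tran, \emph{Uniqueness of the stochastic Keller--Segel model in one dimension}, arXiv:2209.13188.
\bibitem{HHLNT} Y.~Hu, J.~Huang, K.~L\^e, D.~Nualart, S.~Tindel, \emph{Stochastic heat equation with rough dependence in space}, Ann. Probab. 45 (2017).
\bibitem{KS} E.~F.~Keller, L.~A.~Segel, \emph{Initiation of slime mold aggregation viewed as an instability}, J. Theoret. Biol. 26 (1970).
\bibitem{Le} K.~L\^e, \emph{A stochastic sewing lemma and applications}, Electron. J. Probab. 25 (2020).
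\bibitem{LS} X.-M.~Li, J.~Sieber, \emph{Mild stochastic sewing lemma, SPDE in random environment, and fractional averaging}, Stoch. Dyn. 22 (2022).
\bibitem{MM} A.~Martini, A.~Mayorcas, \emph{An additive-noise approximation to Keller--Segel--Dean--Kawasaki dynamics: local well-posedness of paracontrolled solutions}, arXiv:2207.10711.
\bibitem{MP} T.~Matsuda, N.~Perkowski, \emph{An extension of the stochastic sewing lemma and applications to fractional stochastic calculus}, Forum Math. Sigma 12 (2024).
\bibitem{Mu} C.~Mueller, \emph{Long time existence for the heat equation with a noise term}, Probab. Theory Related Fields 90 (1991).
\bibitem{Pi} G.~Pisier, \emph{Martingales with values in uniformly convex spaces}, Israel J. Math. 20 (1975).
\bibitem{TJ} N.~Tomczak-Jaegermann, \emph{The moduli of smoothness and convexity and the Rademacher averages of trace classes $S_p$}, Studia Math. 50 (1974).
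\bibitem{WLH} J.~Wang, Q.~Li, H.~Huang, \emph{Global existence and pathwise uniqueness for a stochastic parabolic-parabolic Keller--Segel system}, arXiv:2607.24128.
\end{thebibliography}

\end{document}
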